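\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Approximate Sum-Capacity\\ of the Y-channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Gaussian Y-channel, each of three users sends a private message to each of the other two through a relay. Chaaban, Sezgin, and Avestimehr determined its sum-capacity within 2 bits and within a factor of 4, and that of the $K$-user version within $2\log(K-1)$ bits. A short proof of these results is given, which treats all $K\geq3$ and all channel parameters at once. The converse reduces any acyclic set of messages to one message sent over a scalar Gaussian channel with feedback. The achievability uses one random linear form in place of nested-lattice codes. The only coding theorem quoted is Shannon's theorem for the point-to-point Gaussian channel. The resulting gaps are $3/2$ bits and a factor of 3 for the Y-channel, and $\frac32\log(K-1)$ bits for $K$ users.
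\end{abstract}

\begin{IEEEkeywords}
Y-channel, multi-way relaying, constant gap, feedback, linear hashing.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{T}{he} study of terminals that both send and receive goes back to Shannon's two-way channel \cite{Shannon}. When the two terminals are connected only through a relay, one obtains the bi-directional relay channel (BRC) \cite{Rankov}. Its Gaussian version is understood to within half a bit per user, by means of lattice codes that let the relay decode the sum of two codewords \cite{Wilson,Nam}. Networks with more users were studied with multicast messages in \cite{Gunduz}, and with private messages and multiple antennas in \cite{Lee}. The three-user network with private messages is known as the Y-channel.

For single-antenna nodes, Chaaban, Sezgin, and Avestimehr \cite{CSA} showed that serving only the two strongest users is nearly optimal. They characterized the sum-capacity within 2 bits and within a factor of 4. Their gap falls to 1 bit if the gains are equal or the users' encoders ignore what they receive, and it is $2\log(K-1)$ bits for $K$ users. Their bounds were later used to approximate the capacity region \cite{CSregion}, and were extended to $K$-user MIMO networks in \cite{CScyclic}. See \cite{CSsurvey} for a survey.

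The proof in \cite{CSA} has several parts. The converse combines cut-set bounds with two families of genie-aided bounds. Each family is obtained by adding Fano inequalities for different receivers, and is derived again for $K$ users. The achievability uses multiple-access and broadcast coding at low power, and nested-lattice codes at high power. The lattice result is quoted from the BRC literature, where it rests on the good lattice pairs of Erez and Zamir \cite{ErezZamir}. Ordentlich and Erez \cite{OE} simplified the construction of such pairs, but their route still requires a coarse lattice that is good for quantization, and a dither.

\subsection{Main Contribution}
We prove all of the above gaps by a shorter and self-contained argument. The result is Theorem~\ref{thm:main}.

\subsubsection{Upper Bounds}
We split the messages into two acyclic sets. A single observer can decode either set from one scalar noisy signal, by running the users' own decoders. The code therefore contains two point-to-point feedback codes, and the converse for such codes takes a few lines. This is the only entropy calculation in the paper.

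The bounds themselves are those of \cite{CSA}, and our observer has essentially the side information used there. Successive decoding along an acyclic set is familiar from index coding \cite{BBJK} and edge-cut bounds \cite{KramerSavari}. It appears for deterministic and MIMO multi-way relaying in \cite{CSregion,Wang}. The simplification is to finish the decoding before writing any information quantity, so that one lemma covers both links, both kinds of encoders, and every $K$.

\subsubsection{Lower Bounds}
We need two BRC rates, both found in \cite{Wilson}. One follows from time division. For the other, we sort the grid points of a ball into bins by the value of a random linear form, and use two bins as codebooks. No coarse lattice, dither, or existence theorem for lattices is involved.

The ingredients of this step have known sources. Linear hashing of a sum is due to K\"orner and Marton \cite{KM}, and the averaging is in the style of Loeliger \cite{Loeliger}. The scaling at the relay is from \cite{ErezZamir}, and fixing bin indices to obtain a channel code is as in \cite{YAG}. The closest earlier arguments are the typicality approach to compute--forward \cite{Lim}, and the second scheme of \cite{Wilson}, which shapes with a ball and uses the Minkowski--Hlawka theorem and minimum-angle decoding.

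\subsubsection{Assessment}
One upper bound serves for both the additive and the multiplicative gap, and the comparison needs no distinction between low and high power. For three users the gaps become $3/2$ bits and a factor of 3. These numbers have appeared before: the preprint \cite{CSApre} gives $3/2$ as the high-power limit of its gap, and states a factor of 3 on the basis of a degraded-broadcast bound that is used neither in \cite{CSA} nor here.

Section~\ref{sec:model} defines the network. Sections~\ref{sec:upper} and~\ref{sec:lower} derive the upper and lower bounds, and Section~\ref{sec:gap} compares them. The Appendix contains the hashing argument. Logarithms are to base 2, $C(x)=\frac12\log(1+x)$, and $x^n=(x_1,\dots,x_n)$. An unmarked norm is Euclidean.

\section{System Model}
\label{sec:model}
We use the model of \cite{CSA}, with $K\geq3$ users and one relay, all full-duplex. The Y-channel is the case $K=3$. For each pair $j\neq k$, user $j$ holds a message $m_{jk}$ for user $k$. The messages are independent, and $m_{jk}$ is uniform over $\lceil2^{nR_{jk}}\rceil$ values. At time $i=1,\dots,n$, the relay and user $k$ receive
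\begin{align*}
Y_{ri}=\sum_{j=1}^K h_jX_{ji}+Z_{ri},\qquad Y_{ki}=h_kX_{ri}+Z_{ki}.
\end{align*}
The noise symbols are i.i.d.\ $\mathcal N(0,1)$ and independent of the messages. The gains are real, and the users are numbered so that $h_1^2\geq\dots\geq h_K^2$. Every node, including the relay, obeys the power constraint $\sum_i\mathbb E X_i^2\leq nP$.

The relay symbol $X_{ri}$ is a function of $Y_r^{i-1}$. In the \emph{non-restricted} channel, $X_{ji}$ is a function of $Y_j^{i-1}$ and the messages held by user $j$. In the \emph{restricted} channel it depends on those messages only. The decoder $g_k$ estimates the messages addressed to user $k$ from $Y_k^n$ and the messages that user $k$ holds.

A rate tuple is achievable if there are codes for which the probability that any decoder errs tends to zero. The sum-capacity is the supremum of $\sum_{j\neq k}R_{jk}$ over achievable tuples. It is denoted by $C_N$ in the non-restricted case and by $C_R$ in the restricted case, so that $C_R\leq C_N$. For a set $\mathcal A$ of users we write $\vec h_{\mathcal A}=(h_j)_{j\in\mathcal A}$, and we put
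\begin{align*}
\vec h=(h_2,\dots,h_K),\qquad s=h_2^2P.
\end{align*}

\section{Upper Bounds}
\label{sec:upper}

\subsection{A Scalar Channel with Feedback}
The following lemma is the classical fact that feedback does not increase the capacity of the memoryless Gaussian channel \cite[Ch.~9]{CT}. The variable $G$ plays the role of common randomness.

\begin{lemma}
\label{lem:feedback}
Let $W$, $G$, and $N^n$ be independent, with $W$ uniform over at least $2^{nR}$ values and the $N_i$ i.i.d.\ $\mathcal N(0,1)$. Let $V_i=S_i+N_i$, where $S_i$ is a function of $(W,G,N^{i-1})$ and $\sum_i\Var S_i\leq nQ$. If $W$ can be estimated from $(G,V^n)$ with error probability at most $\epsilon$, then
\begin{align*}
(1-\epsilon)R\leq C(Q)+1/n.
\end{align*}
\end{lemma}
\begin{IEEEproof}
Given $(W,G)$, the sequences $V^{i-1}$ and $N^{i-1}$ determine each other and $S_i$. The chain rule thus gives $h(V^n|W,G)=\frac n2\log(2\pi e)$. Since $\Var V_i=1+\Var S_i$, the Gaussian entropy bound and Jensen's inequality give $h(V^n|G)\leq\frac n2\log(2\pi e(1+Q))$. By Fano's inequality, $(1-\epsilon)nR-1\leq I(W;V^n|G)\leq nC(Q)$.
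\end{IEEEproof}

\subsection{Acyclic Sets of Messages}
Regard $m_{jk}$ as an arc $(j,k)$ from user $j$ to user $k$.

\begin{theorem}
\label{thm:acyclic}
Let $\mathcal F$ be a non-empty set of arcs with no directed cycle. Let $\mathcal A$ be the set of their sources and $\mathcal B$ the set of their destinations. Every achievable rate tuple satisfies
\begin{align}
\sum_{(j,k)\in\mathcal F}R_{jk}&\leq C(\|\vec h_{\mathcal B}\|_2^2P),\label{eq:down}\\
\sum_{(j,k)\in\mathcal F}R_{jk}&\leq C(\|\vec h_{\mathcal A}\|_1^2P).\label{eq:up}
\end{align}
In the restricted channel, \eqref{eq:up} holds with $\|\vec h_{\mathcal A}\|_2$ in place of $\|\vec h_{\mathcal A}\|_1$.
\end{theorem}
\begin{IEEEproof}
Fix a code with error probability $\epsilon$. Let $W$ collect the messages in $\mathcal F$, and $W'$ all the others.

An observer who has $W'$ and the outputs $Y_k^n$, $k\in\mathcal B$, can estimate $W$ as follows. By acyclicity, some user $k$ has an incoming arc in $\mathcal F$ and no outgoing one. The observer knows every message held by this user, so it runs $g_k$ and learns the messages entering $k$. It then deletes their arcs from $\mathcal F$ and repeats. If no user errs, neither does the observer.

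It remains to find $G$ and $V^n$ as in Lemma~\ref{lem:feedback} from which these outputs can be computed; letting $n\to\infty$ and $\epsilon\to0$ then gives the bounds. In each case we single out one noise sequence $N^n$, and let $G$ consist of $W'$ and all the remaining noise. By causality, every symbol sent at time $i$ is then a function of $(W,G,N^{i-1})$.

\emph{Downlink.} Write $\vec h_{\mathcal B}=\|\vec h_{\mathcal B}\|_2\vec u$ with $\vec u$ a unit vector. Split the noise vector $(Z_{ki})_{k\in\mathcal B}$ as $N_i\vec u+\vec Z_i^\perp$, with $\vec Z_i^\perp$ orthogonal to $\vec u$. The two parts are independent, and the second belongs to $G$. Put
\begin{align*}
V_i=\|\vec h_{\mathcal B}\|_2X_{ri}+N_i.
\end{align*}
Then $(Y_{ki})_{k\in\mathcal B}=V_i\vec u+\vec Z_i^\perp$, so Lemma~\ref{lem:feedback} applies with $Q=\|\vec h_{\mathcal B}\|_2^2P$.

\emph{Uplink.} Take $N_i=Z_{ri}$, so that $G$ contains the noise of every user, and put
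\begin{align*}
V_i=\sum_{j\in\mathcal A}h_jX_{ji}+Z_{ri}.
\end{align*}
From $(G,V^n)$ one can compute $Y_r^n$ symbol by symbol. Indeed, $Y_r^{i-1}$ gives $X_r^i$, and hence $Y_k^i$ for every $k$. This gives $X_{ji}$ for each $j\notin\mathcal A$, because all messages of such a user are in $W'$. Finally, $Y_{ri}=V_i+\sum_{j\notin\mathcal A}h_jX_{ji}$. The recursion produces every $Y_k^n$ along the way. By the triangle inequality in $L^2$,
\begin{align*}
\Big(\sum_i\mathbb E\Big(\sum_{j\in\mathcal A}h_jX_{ji}\Big)^2\Big)^{1/2}\leq\sum_{j\in\mathcal A}|h_j|\sqrt{nP},
\end{align*}
so Lemma~\ref{lem:feedback} applies with $Q=\|\vec h_{\mathcal A}\|_1^2P$. In the restricted channel the users' inputs are independent. Their variances then add, and we may take $Q=\|\vec h_{\mathcal A}\|_2^2P$.
\end{IEEEproof}

\begin{corollary}
\label{cor:upper}
The sum-capacities satisfy
\begin{align*}
C_N&\leq\overline C_\Sigma\triangleq C(\|\vec h\|_2^2P)+C(\|\vec h\|_1^2P),\\
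C_R&\leq\overline C_R\triangleq 2C(\|\vec h\|_2^2P).
\end{align*}
If $h_1^2=\dots=h_K^2$, then also $C_N\leq\overline C_R$.
\end{corollary}
\begin{IEEEproof}
Apply \eqref{eq:down} to the arcs with $j<k$, none of which enters user 1. Apply \eqref{eq:up}, or its restricted form, to the arcs with $j>k$, none of which leaves user 1. Then add. For equal gains, apply \eqref{eq:down} to both sets; each has $K-1$ destinations.
\end{IEEEproof}

\section{Transmission Schemes and Lower Bounds}
\label{sec:lower}
As in \cite{CSA}, it is enough to let users 1 and 2 communicate while the others stay silent. We assume $s>0$, since all bounds are trivial otherwise. We use the Gaussian coding theorem \cite[Ch.~9]{CT} in the following form. For $R<C(Q)$, there are codes with $\lceil2^{nR}\rceil$ codewords in $\mathbb R^n$, each of squared norm at most $nQ$, whose maximal error probability in i.i.d.\ $\mathcal N(0,1)$ noise tends to zero as $n\to\infty$.

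\begin{definition}
A rate $R>0$ is \emph{sum-decodable} if, for large even $n$, there are codebooks $\mathcal C_1,\mathcal C_2\subset\mathbb R^n$ with the following properties. Each consists of $\lceil2^{nR}\rceil$ vectors of squared norm at most $ns$. For $\vec X_1$ uniform on $\mathcal C_1$, $\vec X_2$ uniform on $\mathcal C_2$, and $\vec Z\sim\mathcal N(0,I_n)$, all independent, $\vec X_1+\vec X_2$ can be recovered from $\vec X_1+\vec X_2+\vec Z$ with error probability tending to zero.
\end{definition}

\subsection{Forwarding the Sum}
The downlink is handled by the usual binning argument for receivers with side information (cf.\ \cite{Tuncel}).

\begin{lemma}
\label{lem:forward}
If $R<C(s)$ is sum-decodable, then $C_R\geq2R$.
\end{lemma}
\begin{IEEEproof}
Choose $R'$ with $R<R'<C(s)$. Give each point of $\mathcal C_1+\mathcal C_2$ an independent uniform label from a set of size $\lceil2^{nR'}\rceil$. User $j\in\{1,2\}$ sends $\vec X_j/h_j$, which meets the power constraint. The relay decodes $\vec X_1+\vec X_2$, and in the next block sends its label with a point-to-point code designed for user 2. User 1 can decode the label too, since it can degrade its channel to that of user 2.

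User 2 now looks for $\vec x\in\mathcal C_1$ such that $\vec x+\vec X_2$ has this label, and user 1 proceeds symmetrically. The probability that a wrong codeword has the correct label is at most $|\mathcal C_1|2^{-nR'}\to0$. Fix a good realization of the random choices. Sending $T$ message pairs in $T+1$ blocks achieves the sum-rate $2RT/(T+1)$ with restricted encoders, and $T$ is arbitrary.
\end{IEEEproof}

\subsection{Decoding the Sum}
\begin{lemma}
\label{lem:sum}
A rate $R>0$ is sum-decodable if
\begin{align*}
\text{(a)}\quad R<\tfrac12C(2s),\qquad\text{or}\qquad\text{(b)}\quad R<\tfrac12\log\left(\tfrac12+s\right).
\end{align*}
\end{lemma}
\begin{IEEEproof}
For (a), take a point-to-point code $\mathcal C$ of length $n/2$, rate $2R$, and power $2s$. With $\mathcal C_1=\mathcal C\times\{\vec0\}$ and $\mathcal C_2=\{\vec0\}\times\mathcal C$, both codewords can be decoded. Part (b) is proved in the Appendix.
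\end{IEEEproof}

Both thresholds in Lemma~\ref{lem:sum} are at most $C(s)$, so Lemma~\ref{lem:forward} gives the following.

\begin{theorem}
\label{thm:lower}
The restricted sum-capacity satisfies $C_R\geq\max\{C(2s),\log(\tfrac12+s)\}$.
\end{theorem}

\section{The Gap between the Bounds}
\label{sec:gap}
\begin{theorem}
\label{thm:main}
For every $K\geq3$, all channel gains, and every $P$,
\begin{align}
\max\left\{\overline C_\Sigma-\frac32\log(K-1),\ \frac{2\overline C_\Sigma}{K(K-1)}\right\}&\leq C_R\leq C_N\leq\overline C_\Sigma,\label{eq:mainN}\\
\max\left\{\overline C_R-\log(K-1),\ \frac{\overline C_R}{K-1}\right\}&\leq C_R\leq\overline C_R.\label{eq:mainR}
\end{align}
If $h_1^2=\dots=h_K^2$, then \eqref{eq:mainR} also holds with $C_N$ in place of $C_R$. In particular, the sum-capacity of the Y-channel is determined within $3/2$ bits and a factor of 3. In the restricted case and in the case of equal gains, it is determined within 1 bit and a factor of 2.
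\end{theorem}
\begin{IEEEproof}
The upper bounds are Corollary~\ref{cor:upper}. For $t\geq2$ we have $1+ts\leq t(\frac12+s)$, and $C(ts)\leq\frac t2C(2s)$ by concavity. Theorem~\ref{thm:lower} therefore gives
\begin{align}
C(ts)\leq\frac{C_R+\log t}{2},\qquad C(ts)\leq\frac t2\,C_R.\label{eq:t}
\end{align}
By the ordering of the gains, $\|\vec h\|_2^2P\leq(K-1)s$ and $\|\vec h\|_1^2P\leq(K-1)^2s$. Adding \eqref{eq:t} for $t=K-1$ and $t=(K-1)^2$ proves \eqref{eq:mainN}. Using $t=K-1$ twice proves \eqref{eq:mainR}.
\end{IEEEproof}

\begin{remark}
For $K=3$, the gaps in \cite{CSA} are measured from two particular upper bounds, and these formulations follow as well. Theorem~\ref{thm:acyclic}, applied to $\{(1,2),(1,3),(3,2)\}$ and to its complement, gives
\begin{align*}
C_N\leq\overline C_N\triangleq C((h_2^2+h_3^2)P)+C(\min\{h_1^2+h_3^2,(|h_2|+|h_3|)^2\}P).
\end{align*}
As $\overline C_N\leq\overline C_\Sigma$, we get $\overline C_N-\frac32\leq C_R$. The same theorem, applied to the arcs leaving each user in turn, gives the cut-set bound
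\begin{align*}
C_N\leq\overline C_{CS}\triangleq C(\min\{h_1^2,h_2^2+h_3^2\}P)+C(h_2^2P)+C(h_3^2P).
\end{align*}
Since $\overline C_{CS}\leq C(2s)+2C(s)$ and $C_R\geq C(2s)$, we get $\overline C_{CS}\leq3C_R$, and also $\overline C_{CS}-C_R\leq\log\frac32$ for $s\leq\frac12$. The corresponding constants in \cite{CSA} are $2$, $4$, and $\frac32\log\frac32$.
\end{remark}

\section{Conclusion}
The messages of the $K$-user network form two acyclic sets. One must cross the downlink to users $2,\dots,K$, and the other the uplink from these users. Each set therefore carries no more than a scalar Gaussian channel with feedback. An exchange between the two strongest users comes within a constant of the sum of these two capacities, and it can be built from point-to-point codes and random hashing. This proves the constant-gap theorems of \cite{CSA}, with smaller constants.

\appendix[Proof of Lemma~\ref{lem:sum}(b)]
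Put $\alpha=2s/(1+2s)$, so that $s/\alpha=\frac12+s>2^{2R}$. Fix $\delta>0$ with $(\sqrt s-\delta)/(\sqrt\alpha+2\delta)>2^R$. Define the set of possible codewords and the relay's list by
\begin{align*}
\mathcal X&=\{\vec x\in\delta\mathbb Z^n:\|\vec x\|\leq\sqrt{ns}\},\\
\mathcal L(\vec y)&=\{\vec w\in\delta\mathbb Z^n:\|\vec w-\alpha\vec y\|\leq(\sqrt\alpha+\delta)\sqrt n\},
\end{align*}
and let $L=\max_{\vec y}|\mathcal L(\vec y)|$. The cubes of side $\delta$ centered at the grid points tile $\mathbb R^n$ and have diameter $\delta\sqrt n$. Those centered in $\mathcal X$ cover a ball of radius $(\sqrt s-\delta)\sqrt n$, and those centered in $\mathcal L(\vec y)$ lie inside a ball of radius $(\sqrt\alpha+2\delta)\sqrt n$. Comparing volumes gives, for large $n$,
\begin{align}
\frac{|\mathcal X|}{L}\geq\left(\frac{\sqrt s-\delta}{\sqrt\alpha+2\delta}\right)^n\geq n^2\lceil2^{nR}\rceil.\label{eq:count}
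\end{align}

\subsection{The List Contains the Sum}
Let $\vec X_1,\vec X_2$ be uniform on all of $\mathcal X$, let $\vec Z\sim\mathcal N(0,I_n)$, and let the three be independent. Put $\vec U=\vec X_1+\vec X_2$ and $\vec Y=\vec U+\vec Z$. Since $\mathcal X$ is invariant under permutations and sign changes of the coordinates, $\mathbb E[\vec X_j\vec X_j^{\mathsf T}]=\sigma^2I_n$ with $\sigma^2\leq s$. Hence the inner product of any two of $\vec X_1,\vec X_2,\vec Z$ has second moment $O(n)$, and is $o(n)$ in probability. Also $\|\vec Z\|^2/n\to1$ in probability. Expanding the square, we obtain
\begin{align*}
\tfrac1n\|\vec U-\alpha\vec Y\|^2=\tfrac1n\|(1-\alpha)(\vec X_1+\vec X_2)-\alpha\vec Z\|^2\leq2s(1-\alpha)^2+\alpha^2+o(1)=\alpha+o(1)
\end{align*}
in probability. Thus $\Pr(\vec U\notin\mathcal L(\vec Y))\to0$.

\subsection{A Linear Hash Identifies the Sum}
Independently draw $\vec a$ uniformly from $[0,1)^n$, and define
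\begin{align*}
\phi(\vec x)=\langle\vec a,\vec x/\delta\rangle\bmod1,\qquad\vec x\in\delta\mathbb Z^n.
\end{align*}
This map is additive, and $\phi(\vec x)$ is uniform on the circle $\mathbb R/\mathbb Z$ for each fixed $\vec x\neq\vec0$. Cut the circle into $q=nL$ equal intervals, and let $J_j$ be the one containing $\phi(\vec X_j)$. Then $\phi(\vec U)$ lies in the interval $J_1+J_2$, which has length $2/q$.

Consider the decoder that is told $(\vec a,J_1,J_2)$ and looks for a unique $\vec w\in\mathcal L(\vec Y)$ with $\phi(\vec w)\in J_1+J_2$. A point $\vec w\neq\vec U$ passes this test only if $\phi(\vec w-\vec U)$ is within $2/q$ of zero. Given $(\vec X_1,\vec X_2,\vec Z)$, this has probability at most $4/q$. The error probability $\epsilon_n$ therefore satisfies
\begin{align*}
\epsilon_n\leq\Pr(\vec U\notin\mathcal L(\vec Y))+4L/q\to0.
\end{align*}

\subsection{Two Bins Are the Codebooks}
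For each $\vec a$, the intervals partition $\mathcal X$ into $q$ bins. Call a bin small if it has fewer than $|\mathcal X|/(nq)$ points. Together the small bins hold at most a fraction $1/n$ of $\mathcal X$, so with probability at least $1-2/n$ neither $\vec X_1$ nor $\vec X_2$ lies in one. Consequently there is a value of $(\vec a,J_1,J_2)$ for which neither of the two bins is small and the conditional error probability is at most $\epsilon_n/(1-2/n)$.

Fix this value. Conditionally on it, $\vec X_1$ and $\vec X_2$ are uniform on their bins and independent of each other and of $\vec Z$, and the decoder is a function of $\vec Y$ alone. By \eqref{eq:count}, each of the two bins has at least $\lceil2^{nR}\rceil$ points. Passing to independent uniformly random subsets of exactly this size preserves the average error probability. Some pair of subsets $\mathcal C_1,\mathcal C_2$ thus has error probability at most $\epsilon_n/(1-2/n)\to0$, as required.\hfill\IEEEQED

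\end{document}
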